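# The largest zero of the independence polynomial of tori, cylinders and boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest modulus of a zero of the independence polynomial of every even torus, up to an additive constant depending only on the dimension. In particular, even tori with sides $\ell_1\le\dots\le\ell_d$ have uniformly bounded zeros if and only if $\log\ell_d=O(\ell_1\cdots\ell_{d-1})$. This closes the gap in a theorem of de Boer, Buys, Peters and Regts. We also determine the order of the largest zero for every product of paths and even cycles.

## 1. Results

For a finite graph $H$ let $Z_H(\lambda)=\sum_I\lambda^{|I|}$, summed over independent sets. Let $R(H)$ be the largest modulus of a zero of $Z_H$.

Fix $d\ge2$. A *grid* is a Cartesian product $H=H_1\square\cdots\square H_d$, where $H_i$ is a path or an even cycle on $\ell_i$ vertices and $2\le\ell_1\le\dots\le\ell_d$. It is an *even torus* if all factors are cycles, a cycle of length 2 being a single edge. Put
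$$G=H_1\square\cdots\square H_{d-1},\qquad A=\ell_1\cdots\ell_{d-1},\qquad n=\ell_d .$$

### Previous results

De Boer, Buys, Peters and Regts [2] proved the following for a family of even tori.

- If the family is *balanced*, meaning $\log n=O(\ell_1)$, then its zeros are bounded.
- If $(\log n)/A^3$ is unbounded, then its zeros are unbounded.

To my knowledge these are the best previous results. They asked whether balancedness is necessary for boundedness (Question 1), and what happens for rectangles and cylinders (part of Question 2). Boundedness for subgraphs of $\mathbb Z^d$ with padded boundary is due to Helmuth, Perkins and Regts [5]. Zeros of square tori, cylinders and boxes were studied numerically in [1].

### New results

A *height function* on $G$ is a map $f:V(G)\to\mathbb Z$ with $|f(u)-f(v)|=1$ on every edge. Fix $o\in V(G)$, and let $h=h(G)$ be the number of height functions with $f(o)=0$. Define
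$$R_*=(hn/\pi)^{2/A}.$$

**Theorem 1.** *There is a constant $C_d$ such that every even torus $H$, and more generally every grid whose last factor is a cycle, satisfies*
$$|R(H)-R_*|\le C_d .$$
*If $R_*\ge C_dA$, then the $A$ zeros of largest modulus are simple, and they can be matched with the solutions of $\lambda^A=-R_*^A$ so that matched points are at distance at most $C_d$.*

For example, uniformly over all even $m\le n$,
$$R(C_m\square C_n)=\left(\frac n\pi\binom m{m/2}\right)^{2/m}+O(1).$$

Since $2\le h\le2^{A-1}$, we have $\frac12n^{2/A}\le R_*\le4n^{2/A}$. This gives an exact criterion.

**Corollary 2.** *A family of even $d$-dimensional tori has uniformly bounded zeros if and only if there is a $C$ such that $\ell_d\le\exp(C\ell_1\cdots\ell_{d-1})$ throughout the family.*

So the answer to Question 1 of [2] is yes for $d=2$. It is no for every $d\ge3$, as the tori with sides $m,\dots,m,2^{m^2}$ ($m$ even) show.

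The next theorem covers all remaining grids.

**Theorem 3.** *If $H_d$ is a path then, with implied constants depending only on $d$,*
$$R(H)\asymp\begin{cases}1&\text{if $A$ is even},\\ n^{2/A}&\text{if $A$ and $n$ are odd},\\ n^{2/(A-1)}&\text{if $A$ is odd and $n$ is even}.\end{cases}$$

Thus rectangles whose shorter side is even have bounded zeros whatever their aspect ratio. Rectangles whose shorter side $m$ is odd have bounded zeros exactly when $\log n=O(m)$.

### Method

As in [2, 5], we use Pirogov–Sinai theory in the inductive form of Zahradník [9], together with the Kotecký–Preiss theorem [7]. Unlike [2], we allow small contours to wind around the torus. The remaining contours then have size at least of order $A$.

On a long torus these contours form a dilute one-dimensional gas of interfaces. This picture was developed for first-order transitions by Borgs and Imbrie [3]. Here the cheapest interfaces are the graphs of height functions. The additive error in Theorem 1 comes from a precise count of the other interfaces (Section 5).

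## 2. Contours

Positive constants $c,C$ and all implied constants depend only on $d$, and may change from line to line. Only finitely many grids have $n<6$, so we assume $n\ge6$. From now on a factor with two vertices is regarded as a path. There are four cases:

- **(a)** $H_d$ is a cycle;
- **(b)** $H_d$ is a path and $A$ is even;
- **(c)** $H_d$ is a path, and $A$ and $n$ are odd;
- **(d)** $H_d$ is a path, $A$ is odd and $n$ is even.

Put $\kappa=1$ in case (d) and $\kappa=0$ otherwise. Write $V=V(H)$ and $R=R(H)$.

Direction $d$ is *vertical* and the others are *horizontal*. A *line* in direction $i$ is a copy of $H_i$, a *column* is a vertical line, and a *layer* is a copy of $G$. A *square* is a 4-cycle using two directions. If $H_i$ is a path, the two *faces* in direction $i$ are the sets where the $i$th coordinate is $1$ or $\ell_i$. Layers and faces are connected. A *cut* is the edge boundary $\partial W$ of a vertex set $W$.

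### Configurations

Let $\varepsilon(v)=1$ for even vertices and $\varepsilon(v)=-1$ for odd ones, where $(1,\dots,1)$ is declared even. Write $\varepsilon(W)=\sum_{v\in W}\varepsilon(v)$.

Products of paths and cycles have Hamiltonian paths. So the independence number of $H$ is $\alpha=\lceil An/2\rceil$, the number of even vertices. The zeros of
$$P(z)=\sum_Iz^{\alpha-|I|}$$
are the reciprocals of those of $Z_H$. The moduli of the $\alpha$ zeros of $Z_H$ have product $1/P(0)\ge2^{-An}$, so
$$R\ge1/4.\tag{1}$$

Encode an independent set $I$ by putting $\sigma=\varepsilon$ on $I$ (the *occupied* vertices) and $\sigma=-\varepsilon$ elsewhere (the *vacant* vertices). The functions obtained in this way are called *configurations*. They are exactly the $\sigma:V\to\{\pm1\}$ such that $\sigma=-\varepsilon$ at both ends of every *disagreement edge*, that is, every edge $uv$ with $\sigma(u)\ne\sigma(v)$. The disagreement edges are the edges with both ends vacant.

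The *energy* of a configuration is
$$\|\sigma\|=\alpha-|I|=\varepsilon(\{\sigma=-1\}).$$
The constant configuration $+$ has energy $0$. The constant configuration $-$ has energy $1$ in case (c), and $0$ otherwise. Let $\nu(\sigma)$ be the number of vertical disagreement edges.

**Lemma 4.** *We have $2\|\sigma\|\ge\nu(\sigma)-\kappa$. Equality holds in case (a). In the other cases it holds if the top and bottom layers each contain $\lceil A/2\rceil$ occupied vertices.*

*Proof.* Count the vertical edges with an occupied end. In case (a) this gives $2|I|=An-\nu(\sigma)$. Otherwise it gives
$$2|I|=A(n-1)-\nu(\sigma)+|I\cap\text{top}|+|I\cap\text{bottom}|,$$
and each of the last two terms is at most $\lceil A/2\rceil$. ∎

### Small and large contours

A *contour* is a connected vertex set $\gamma$, with $|\gamma|\ge2$, whose induced edge set $E(\gamma)$ meets every square in an even number of edges. Two contours are *compatible* if their distance is at least 2.

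The components of $H-I$ with at least two vertices are pairwise compatible contours, called the contours of $\sigma$. Indeed, each square has an even number of disagreement edges, and they all lie in one component of $H-I$.

Since $E(\gamma)$ is induced, it has the following property.

> **(★)** A square that contains an edge of $\gamma$ contains edges of $\gamma$ in both of its directions.

Let $\nu(\gamma)$ be the number of vertical edges of $\gamma$. By (★), $\nu(\gamma)\asymp|E(\gamma)|\asymp|\gamma|$. By the standard bound on the number of connected sets, at most $C^k$ contours with $\nu=k$ contain a given vertex. A contour meets at most $\nu(\gamma)+1$ layers, and these are consecutive.

The binary cycle space of $H$ is generated by the squares together with any one line in each cyclic direction. This gives the *cut criterion*: if in each cyclic direction some line contains no edge of $\gamma$, then $E(\gamma)$ is a cut.

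Call $W\subset V$ *thin* if $|W|<|V|/2$ and, in each direction, some line is disjoint from $W$. In cases (a), (c) and (d), *small* means thin. In case (b), call $W$ *small* if $|W|<|V|/2$ and, in each horizontal direction, some line is disjoint from $W$. Both properties pass to subsets.

A contour is *small* (respectively *thin*) if $E(\gamma)=\partial W_\gamma$ for a small (respectively thin) set $W_\gamma$. This set is unique. All other contours are *large*. We note:

> **(F)** If a thin contour $\gamma$ misses a face, then so does $W_\gamma$.

Indeed, the face is connected and contains no edge of $\partial W_\gamma$. It is not contained in $W_\gamma$, since it meets every line perpendicular to it.

A contour is *inside* a small contour $\gamma$ if it is compatible with $\gamma$ and contained in $W_\gamma$.

**Lemma 5.** *Let $\gamma$ be small.*

1. *A contour compatible with $\gamma$ is either inside $\gamma$ or disjoint from $W_\gamma$. Contours of the first kind are compatible with contours of the second kind.*
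2. *If $\gamma'$ is inside $\gamma$, then $\gamma'$ is small and $W_{\gamma'}\subsetneq W_\gamma$.*
3. *If $\gamma'$ is small and compatible with $\gamma$, and neither is inside the other, then $W_\gamma\cap W_{\gamma'}=\emptyset$.*

*Proof.* Part 1 holds because contours are connected and every edge leaving $W_\gamma$ has both ends in $\gamma$.

For part 2, the cut criterion gives $E(\gamma')=\partial W'$. The connected set $\gamma$ lies on one side of this cut, so we may take $W'\cap\gamma=\emptyset$. Every boundary edge of $W'\setminus W_\gamma$ lies in $E(\gamma)\cup E(\gamma')$, but this set is disjoint from $\gamma\cup\gamma'$. So it has no boundary and is therefore empty. The inclusion $W'\subset W_\gamma$ is strict because $W_\gamma$ meets $\gamma$.

The same boundary argument, applied to $W_\gamma\cap W_{\gamma'}$, proves part 3. ∎

It follows that "inside" is transitive and makes any compatible family of small contours into a forest. It also follows that contours inside two different outermost members of the family are compatible.

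For small $\gamma$, the set $\gamma\cap W_\gamma$ is one parity class of $\gamma$. Its parity $t(\gamma)\in\{\pm1\}$ is the *type* of $\gamma$. The function $\sigma_\gamma$ equal to $-t(\gamma)$ on $W_\gamma$ and to $t(\gamma)$ elsewhere is a configuration whose only contour is $\gamma$. Define
$$\|\gamma\|=t(\gamma)\,\varepsilon(W_\gamma).$$
This is the energy of $\sigma_\gamma$ minus that of the constant configuration $t(\gamma)$.

**Lemma 6.** *Every small contour satisfies $\|\gamma\|\ge\max(1,\nu(\gamma)/4)$.*

*Proof.* In cases (a) and (b), Lemma 4 shows that the integer $\|\gamma\|$ is at least $\nu(\gamma)/2>0$.

In cases (c) and (d), Lemma 4 gives $\|\gamma\|\ge\nu(\gamma)/2-1$, so it suffices to prove $\|\gamma\|\ge1$. This is clear if $\gamma$ meets both the top and the bottom layer, since then $\nu(\gamma)\ge5$.

Suppose that $\gamma$ misses, say, the top layer. By (F), so does $W_\gamma$. In $\sigma_\gamma$, the number $\|\gamma\|$ equals the number of vacant vertices of $W_\gamma$ minus the number of occupied ones. Every neighbour of an occupied vertex of $W_\gamma$ is a vacant vertex of $W_\gamma$. So the upward shift (an idea of Dobrushin [4]) injects the occupied vertices into the vacant ones. The lowest layer meeting $W_\gamma$ contains a vacant vertex of $W_\gamma$, and this vertex is not in the image. ∎

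**Lemma 7.** *Let $\gamma$ be a contour that is not thin.*

1. *$|E(\gamma)|\ge A/4$.*
2. *If $\nu(\gamma)<n/2-1$, then every column contains an edge of $\gamma$. Hence $\nu(\gamma)\ge\min(A,n/2-1)\ge2$.*
3. *In case (b), if $\gamma$ is large, then it meets layer $\lfloor(n+1)/2\rfloor$ or layer $\lceil(n+1)/2\rceil$.*

*Proof.* (1) Suppose $|E(\gamma)|<A/4$. Each direction has at least $A$ lines, so fewer than a quarter of them contain an edge of $\gamma$. By the cut criterion, $E(\gamma)=\partial W$ with $|W|\le|V|/2$. At most half the lines of any direction lie in $W$, so some line misses $W$.

Join each ordered pair of vertices by a path that corrects the coordinates in order. An edge in direction $i$ is used by at most $\ell_i|V|$ pairs. Hence $|W|\,|V\setminus W|\le n|V|\,|\partial W|$, and so $|W|\le2n|\partial W|<|V|/2$. Thus $W$ is thin, a contradiction.

(2) The contour meets fewer than $n/2$ layers. If some column contains no edge of $\gamma$, the cut criterion gives $E(\gamma)=\partial W$ with $W$ disjoint from that column. Every layer that misses $\gamma$ meets this column and therefore misses $W$. So $W$ is thin, a contradiction.

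(3) Otherwise $\gamma$ lies in a bottom or top block of fewer than $n/2$ layers. Then $E(\gamma)$ is a cut, and one of its sides lies in that block. This side is small. ∎

## 3. Summing out the small contours

A *skeleton* is a configuration all of whose contours are large. A nonconstant skeleton is determined by its set of contours. Put $g=1$ in case (c) and $g=2$ otherwise.

**Proposition 8.** *There are $r_0\in(0,1)$ and $C_0$, depending only on $d$, such that $P=QF$ on $|z|\le r_0$, where $Q$ is holomorphic and zero-free and*
$$F(z)=1+\frac1g\sum_{\tau}z^{\|\tau\|}e^{\theta_\tau(z)}.\tag{2}$$
*The sum is over nonconstant skeletons, each $\theta_\tau$ is holomorphic, and $|\theta_\tau(z)|\le C_0|z|\,\nu(\tau)$.*

No relation between the side lengths is assumed. The proof has four steps.

### Step 1: a polymer representation

For a family $\mathcal A$ of small contours with weights $w$, let $\Xi(\mathcal A)=\sum_\Gamma\prod_{\gamma\in\Gamma}w(\gamma)$, summed over compatible subfamilies $\Gamma\subset\mathcal A$. Let $\mathcal I^s(\gamma)$ be the set of contours of type $s$ inside $\gamma$. Define the weights recursively by
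$$w(\gamma)=z^{\|\gamma\|}\,\frac{\Xi(\mathcal I^{-t(\gamma)}(\gamma))}{\Xi(\mathcal I^{t(\gamma)}(\gamma))}.$$
By Lemmas 5 and 6, these are well-defined rational functions that vanish at $0$.

Suppose a small contour $\gamma$ is compatible with all contours of a skeleton $\tau$. The connected set $\gamma\cup W_\gamma$ misses those contours by Lemma 5, so $\tau$ is constant on it. Let $\mathcal S_\tau$ consist of those $\gamma$ for which this constant is $t(\gamma)$. We claim that
$$P(z)=\sum_{\text{all skeletons }\tau}z^{\|\tau\|}\,\Xi(\mathcal S_\tau).\tag{3}$$

Let $\sigma$ be a configuration and $\Gamma$ its set of small contours. Changing the sign on $W_\gamma$, for each $\gamma\in\Gamma$ in turn, erases the small contours and does not change the values on the large ones. The result is a skeleton $\tau$, and $(\tau,\Gamma)$ determines $\sigma$.

Conversely, take a skeleton $\tau$ and a compatible family $\Gamma$ of small contours, all compatible with those of $\tau$. The same sign changes produce a configuration exactly when the resulting sign on $\gamma\setminus W_\gamma$ is $t(\gamma)$ for each $\gamma\in\Gamma$. This means that the outermost members of $\Gamma$ lie in $\mathcal S_\tau$ and that $\Gamma$ is *alternating*: every other member has the type opposite to its parent. Inserting the contours from the outside in shows that $\|\sigma\|=\|\tau\|+\sum_{\gamma\in\Gamma}\|\gamma\|$.

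So (3) holds with $Y$ in place of $\Xi$, where $Y(\mathcal A)$ is the sum of $\prod z^{\|\gamma\|}$ over alternating families with outermost members in $\mathcal A$.

Let $\mathcal A$ be any of the families $\mathcal S_\tau$ or $\mathcal I^s(\gamma_0)$. For $\gamma\in\mathcal A$, the members of $\mathcal A$ inside $\gamma$ are exactly those of $\mathcal I^{t(\gamma)}(\gamma)$. Group families by their set $\Gamma_0$ of outermost members. Induction on $\max_{\gamma\in\mathcal A}|W_\gamma|$ gives
$$Y(\mathcal A)=\sum_{\Gamma_0}\prod_{\gamma\in\Gamma_0}z^{\|\gamma\|}Y(\mathcal I^{-t(\gamma)}(\gamma))
=\sum_{\Gamma_0}\prod_{\gamma\in\Gamma_0}w(\gamma)\,\Xi(\mathcal I^{t(\gamma)}(\gamma))=\Xi(\mathcal A).$$
This proves (3).

### Step 2: the cluster expansion

We use the following theorem of Kotecký and Preiss [7]. Consider finitely many weighted polymers with a symmetric incompatibility relation $\not\sim$, each polymer being incompatible with itself. A *cluster* is a nonempty set of polymers whose incompatibility graph is connected. Suppose that functions $a,b\ge0$ satisfy
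$$\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{a(\gamma')+b(\gamma')}\le a(\gamma)\quad\text{for all }\gamma.$$
Then every subfamily $\mathcal A$ satisfies $\Xi(\mathcal A)=\exp\sum_{X\subset\mathcal A}\Phi(X)$, summed over clusters. Here $\Phi(X)$ is a holomorphic function of the weights in $X$, determined by the incompatibility graph of $X$. Moreover,
$$\sum_{X\not\sim\gamma}|\Phi(X)|\exp\sum_{\gamma'\in X}b(\gamma')\le a(\gamma),$$
where $X\not\sim\gamma$ means that some member of $X$ is incompatible with $\gamma$.

Let $\mathcal S^m$ be the set of small contours with $|W_\gamma|<m$. We prove by induction on $m$ that, for a suitable $r_0=r_0(d)$,
$$|w(\gamma)|\le(2|z|)^{\|\gamma\|}\qquad(\gamma\in\mathcal S^m,\ |z|\le r_0).\tag{4}$$
In particular these weights have no poles in the disk. The case $m=1$ is empty.

Assume (4) for $m$. Until Step 4, all contours are taken from $\mathcal S^m$. If $r_0$ is small, Lemma 6 gives
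$$\sum_{\gamma\ni v}|w(\gamma)|e^{2|\gamma|}\le\sum_{k\ge1}(C|z|)^k=O(|z|).$$
Add the singletons $\{v\}$ as polymers of weight zero. The theorem then applies with $a(\gamma)=\eta|\gamma|$ and $b(\gamma)=|\gamma|$, where $\eta=C|z|\le1$. Writing $\bar X$ for the union of the members of $X$, which is connected, we obtain
$$\sum_{X:\ \operatorname{dist}(v,\bar X)\le1}|\Phi(X)|\,e^{|\bar X|}\le\eta\qquad(v\in V).\tag{5}$$

We only need clusters whose members have a common type $t(X)$. Set
$$\phi^s(v)=\sum_{X:\ t(X)=s,\ v\in\bar X}\frac{\Phi(X)}{|\bar X|},\qquad\psi=\phi^+-\phi^-.$$

Let $U,K\subset V$, where $K$ contains both ends of every edge of $\partial U$. Let $\mathcal A$ consist of the contours of type $s$ that lie in $U$ and have distance at least 2 from $K$. Then
$$\Big|\log\Xi(\mathcal A)-\sum_{v\in U}\phi^s(v)\Big|\le\eta|K|.\tag{6}$$
Indeed, the coefficients of $\Phi(X)$ in the two terms lie in $[0,1]$, and they agree unless $\operatorname{dist}(\bar X,K)\le1$.

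### Step 3: the two types cancel

We claim that
$$\Big|\sum_{v\in U}\psi(v)\Big|\le C\eta\,(1+|\partial U|)\qquad\text{for all }U\subset V.\tag{7}$$

Suppose first that some factor is a cycle, and let $\rho$ rotate it by one step. This preserves $\mathcal S^m$ and the weights, and it reverses types. Hence $\phi^-(v)=\phi^+(\rho v)$, and the left side of (7) is at most $\eta|U\triangle\rho U|\le\eta|\partial U|$.

Now suppose all factors are paths. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ comes from the clusters consisting of thin contours.

*The term $\psi_1$.* This term is present only in case (b). There, reflecting a horizontal factor of even length preserves layers, thinness, smallness and weights, and reverses types. So $\psi_1$ sums to zero on each layer. By (5) and Lemma 7(1), $|\psi_1|\le\eta e^{-cA}$. At most $|\partial U|$ layers meet both $U$ and its complement. Hence
$$\Big|\sum_U\psi_1\Big|\le\eta Ae^{-cA}|\partial U|\le C\eta|\partial U|.$$

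*The term $\psi_0$.* Let $\gamma$ be thin, and suppose that $\gamma$ and a unit translate $\gamma'$ in direction $i$ both miss the two faces in direction $i$. By (F), $W_\gamma$ misses these faces. A vertex of $W_\gamma$ with extremal $i$th coordinate therefore lies in $\gamma$, so the translate of $W_\gamma$ misses the faces too.

This translate has boundary $E(\gamma')$. It is thin: in directions other than $i$, use lines in one of the two faces. Thus $\gamma'$ is a thin contour with the same energy as $\gamma$ and the opposite type. Translation also matches the contours inside $\gamma$ with those inside $\gamma'$. By induction on $|W_\gamma|$, we get $w(\gamma')=w(\gamma)$.

Now partition the clusters of thin contours into classes. The class of $X$ consists of its translates in those directions in which $\bar X$ misses both faces, subject to still missing these faces. The allowed translation vectors form a box $\Lambda$. On the class, $\Phi$ is constant and the type alternates. So the contribution of the class to $\sum_U\psi_0$ has modulus at most
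$$\frac{|\Phi(X)|}{|\bar X|}\sum_{v\in\bar X}\big|\varepsilon\big((v+\Lambda)\cap U\big)\big|\le|\Phi(X)|\,(1+|\partial U|).$$
The inequality holds because a box has a matching that covers all but at most one vertex, and a matched pair contributes zero unless its edge lies in $\partial U$.

Each class has a member that comes within distance 1 of a face in every direction. If its support has $k$ vertices, it lies within $\ell^\infty$-distance $k$ of a corner of $H$. By (5), the sum of $|\Phi|$ over these representatives is at most $\sum_k2^d(k+1)^d\eta e^{-k}\le C\eta$. This proves (7).

### Step 4: conclusion

Let $\gamma$ be small with $|W_\gamma|=m$. All contours inside $\gamma$ belong to $\mathcal S^m$. Apply (6) and (7) with $U=W_\gamma$ and $K=\gamma$, and then Lemma 6. This gives
$$|w(\gamma)|\le|z|^{\|\gamma\|}e^{C\eta|\gamma|}\le(2|z|)^{\|\gamma\|},$$
provided $r_0$ is small in terms of $d$ alone. The induction is complete, so (6) and (7) hold for the family of all small contours.

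Let $\tau$ be a skeleton. Members of $\mathcal S_\tau$ of different types are compatible, so $\Xi(\mathcal S_\tau)$ factors over the two types. Apply (6) with $U=\{\tau=s\}$ and with $K$ the union of the contours of $\tau$. Then apply (7) to $\{\tau=-1\}$. Since $\sum_V\phi^+=\log\Xi(\mathcal S_+)$, we obtain
$$\log\Xi(\mathcal S_\tau)=\log\Xi(\mathcal S_+)+O\big(|z|(1+\nu(\tau))\big).$$

Let $Q$ be the contribution of the two constant skeletons to (3). Then $Q=\Xi(\mathcal S_+)(g+O(|z|))$, which is zero-free if $r_0$ is small. Dividing (3) by $Q$ proves Proposition 8. ∎

## 4. The order of the largest zero

Define the increasing function
$$S(r)=\sum_{\gamma\text{ large}}r^{(\nu(\gamma)-\kappa)/2}e^{C_0r\nu(\gamma)}.$$
By Lemma 4, a nonconstant skeleton has $\|\tau\|\ge\sum_\gamma(\nu(\gamma)-\kappa)/2$, summed over its contours. Each term is positive by Lemma 7(2). So (2) gives
$$|F(z)-1|\le e^{S(r)}-1\qquad(|z|\le r\le r_0).$$
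This has two consequences for $r\le r_0$:
$$S(r)\le\tfrac12\quad\Longrightarrow\quad R<1/r,\tag{8}$$
$$r\le1/R\quad\Longrightarrow\quad\big|[z^k]\log F\big|\,r^k\le2S(r)\quad(k\ge1).\tag{9}$$
For (9), note that $\log F$ is holomorphic on $|z|<r$, vanishes at $0$, and has real part at most $S(r)$. The bound is then Carathéodory's coefficient inequality.

### Upper bounds

Put $p=(A-\kappa)/2$, so that $p\ge A/3$.

Suppose that $n<2A+2$, or that we are in case (b). Then all large contours meet a fixed set of at most $3A^2$ vertices, namely $V$ or the middle layers respectively. By Lemma 7,
$$S(r)\le3A^2\sum_{k\ge cA}(Cr^{1/4})^k.$$
This is at most $1/2$ for some $r>0$ depending only on $d$. Hence $R\le C$ by (8). Together with (1), this proves Theorem 3 in case (b).

If $n\ge2A+2$, then every large contour has $\nu\ge A$. After decreasing $r_0$, we get
$$S(r)\le An\sum_{k\ge A}C^kr^{(k-\kappa)/2}\le n(Cr)^p\qquad(r\le r_0).\tag{10}$$
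Using (8) again, we conclude that every grid satisfies
$$R\le Cn^{1/p}.\tag{11}$$

### Lower bounds in cases (c) and (d)

To finish Theorem 3 we must show that $R\ge cn^{1/p}$. By (1), we may assume $n\ge M^A$ for a large constant $M=M(d)$. We claim that then
$$\big|[z^{2p}]\log F\big|\ge cn^2,\tag{12}$$
with $c$ independent of $M$.

Write $F=1+F_1+F_2$, where $F_1$ collects the skeletons with exactly one contour. Since $|F_1|\le S(r_0)$, Cauchy's estimate and (10) give $|[z^{2p}]F_1|\le nC^A$. The skeletons in $F_2$ have $\nu\ge2A$, so their energy, an integer, is at least $A$.

*Case (c).* Here $2p=A$ is odd, so all nonconstant skeletons have energy greater than $A/2$. Therefore $[z^A]\log F=[z^A]F_1+[z^A]F_2$.

Choose layers $x,y$ with $2\le x$ and $x+4\le y\le n-1$. Occupy the even vertices below layer $x$ and above layer $y$, and the odd vertices strictly between these layers. This configuration has two contours. Each has exactly one edge in every column and is therefore large. The energy is $A$ by Lemma 4. Hence $[z^A]F_2\ge cn^2$, and (12) follows for large $M$.

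*Case (d).* Here $F=1+az^p+O(z^{p+1})$, where $2a$ is the number of skeletons of energy $p$. For $2\le x\le n-1$, occupy the even vertices below layer $x$ and the odd vertices above it. This gives a skeleton of energy $p$, so $a\ge(n-2)/2$. Since $2p<A$,
$$[z^{2p}]\log F=[z^{2p}]F_1-a^2/2,$$
and (12) follows for large $M$.

Now take $r=\min(r_0,1/R)$. By (9), (10) and (12), $cn^2r^{2p}\le2n(Cr)^p$. Hence $r\le Cn^{-1/p}$. For large $M$ this is less than $r_0$, so $r=1/R$. Theorem 3 is proved. ∎

## 5. Counting interfaces

For the rest of the paper we are in case (a). In this section we assume $n\ge4A+2$.

The first lemma says that shifting the allowed increments cannot increase the number of height functions. It is a log-concavity statement in the spirit of Sheffield's cluster swapping [8] and of the discrete Prékopa–Leindler inequality of Klartag and Lehec [6]. We give a direct proof.

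**Lemma 9.** *Orient the edges of $G$ and assign an integer $\mu_{uv}$ to each. There are at most $h$ functions $f:V(G)\to\mathbb Z$ with $f(o)=0$ and $f(v)-f(u)-\mu_{uv}\in\{\pm1\}$ on every oriented edge $uv$.*

*Proof.* A *gradient* is an edge function $uv\mapsto f(v)-f(u)$ with $f$ integer-valued. For a cut $D$ of $G$, possibly empty, let $N_D(\mu)$ count the $\{0,\pm1\}$-valued edge functions $s$ with support exactly $D$ for which $s+\mu$ is a gradient. The gradient of an indicator function shows that $N_D(0)\ge1$. We prove $N_D(\mu)\le N_D(0)$ by induction on $|D|$.

Send an ordered pair $(s,s')$ of such functions to $a=(s-s')/2$ and $b=(s+s')/2$. Then $a$ is a $\{0,\pm1\}$-valued gradient supported in $D$. The function $b$ is $\{0,\pm1\}$-valued with support $D\setminus\operatorname{supp}a$, and $b+\mu$ is a gradient. Every such pair $(a,b)$ arises exactly once.

The support of $a$ is a cut, namely the boundary of the set where its potential is odd. So $D\setminus\operatorname{supp}a$ is also a cut. Separating the term $a=0$ gives
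$$N_D(\mu)^2-N_D(\mu)=\sum_{a\ne0}N_{D\setminus\operatorname{supp}a}(\mu)\le\sum_{a\ne0}N_{D\setminus\operatorname{supp}a}(0)=N_D(0)^2-N_D(0).$$
Since $N_D(0)\ge1$, it follows that $N_D(\mu)\le N_D(0)$. Finally, $D=E(G)$ is a cut because $G$ is bipartite, and $N_{E(G)}(0)=h$. ∎

Call a large contour *minimal* if $\nu(\gamma)=A$.

**Lemma 10.** *There are exactly $nh$ minimal contours. They are the images in $H$ of the sets*
$$\gamma_f=\{(u,f(u)),\,(u,f(u)+1):u\in V(G)\}\subset G\square\mathbb Z,$$
*where $f$ is a height function with $0\le f(o)<n$. Moreover, for some $r_1=r_1(d)\in(0,r_0]$,*
$$S(r)\le nh\,r^{A/2}e^{CAr}\qquad(r\le r_1).\tag{13}$$

*Proof.* Let $\gamma$ be large with $\nu(\gamma)<2A$. By Lemma 7(2), every column contains an edge of $\gamma$, so some column contains exactly one. The square condition shows that adjacent columns contain numbers of edges of the same parity. Thus all these numbers are odd, and $\nu(\gamma)=A+2k$ for an integer $k\ge0$.

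*A height profile.* The contour meets at most $2A\le n/2-1$ layers, so we may lift it to $G\square\mathbb Z$. For $u\in V(G)$, let $L_u$ be the set of $x$ for which both $(u,x)$ and $(u,x+1)$ lie in $\gamma$. Put
$$T_u=\{x:|L_u\cap(-\infty,x)|\text{ is even}\},\qquad f(u)=\sum_{x\in\mathbb Z}\big(\mathbf 1_{T_u}(x)-\mathbf 1_{\{x\le0\}}\big).$$
The sum is finite because $|L_u|$ is odd. Choose the lift with $0\le f(o)<n$.

Call the horizontal edges of $\gamma$ *rungs*. By the square condition, the rungs over an edge $uv$ of $G$ lie exactly at the levels in $T_u\triangle T_v$. By (★), at least one such rung exists, and a rung at level $x$ forces $\{x-1,x\}\subset L_u\cup L_v$. Therefore
$$|f(u)-f(v)|\le|T_u\triangle T_v|\le|L_u|+|L_v|.\tag{14}$$

Call $u$ *simple* if $|L_u|=1$. In that case $L_u=\{f(u)\}$. If $u$ and $v$ are adjacent and simple, the preceding observations show that $|f(u)-f(v)|=1$. They also show that the only rung over $uv$ is at level $\max(f(u),f(v))$.

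*The case $k=0$.* All vertices are simple, so $f$ is a height function and $\gamma=\gamma_f$.

Conversely, for any height function $f$ the set $\gamma_f$ is connected, and its induced edges form the boundary of $\{(u,x):x\le f(u)\}$. It meets at most $A+1$ layers, so it projects to a contour of $H$ with one edge in each column. The edge set of such a contour is not a cut, so the contour is large. This proves the first assertion.

*The case $k\ge1$.* Let $B$ be the set of nonsimple vertices. Then $|B|\le k$ and $\sum_{u\in B}|L_u|\le3k$. We encode $\gamma$ in four stages.

1. There are at most $\sum_{j\le k}\binom Aj\le\binom{A+k}k$ choices for $B$.

2. At most $2dk$ edges of $G$ meet $B$. By (14), the increments of $f$ on these edges have total absolute value at most $12dk$. There are at most $C^k$ choices for these increments.

3. All other increments of $f$ are $\pm1$. By Lemma 9, there are now at most $nh$ choices for $f$. This determines all edges of $\gamma$ with no end in $B\times\mathbb Z$. Their ends have the form $(v,f(v))$ or $(v,f(v)+1)$.

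4. By (14), the remaining edges form a graph with at most $(12d+3)k$ edges. Since $\gamma$ is connected and some vertex is simple, each component of this graph shares a vertex with an edge from stage 3. That vertex is $(v,f(v))$ or $(v,f(v)+1)$ for some $v$ adjacent to $B$. So every component meets a known set of at most $4dk$ vertices. Join these known vertices by an auxiliary path and count connected subgraphs of the resulting bounded-degree graph. This leaves at most $C^k$ choices.

Hence at most $nh\binom{A+k}kC^k$ large contours have $\nu=A+2k<2A$.

*Summation.* Let $0<q\le c$. The contours with $\nu\ge2A$ contribute at most $An(Cq)^A$ to $\sum q^{\nu(\gamma)/2}$. Since $A\ge2$, this is $O(nq^{A/2+1})$. Therefore
$$\sum_{\gamma\text{ large}}q^{\nu(\gamma)/2}\le nh\,q^{A/2}\big((1-Cq)^{-A-1}+Cq\big)\le nh\,q^{A/2}e^{O(Aq)}.$$
Taking $q=re^{2C_0r}$ gives (13). ∎

**Lemma 11.** *Let $N_j$ be the number of skeletons with exactly $j$ contours, all of them minimal. Then $N_j=0$ for odd $j$. For even $j\ge2$,*
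$$N_j=\frac{(nh)^j}{j!}\Big(2^{1-j}+O(j^2A/n)\Big).$$

*Proof.* Each column is a cycle and so has an even number of disagreement edges. This settles odd $j$.

For even $j$, consider the $(nh)^j$ ordered tuples $(\gamma_{f_1},\dots,\gamma_{f_j})$. Write $f_i(o)=2b_i+s_i$ with $s_i\in\{0,1\}$. For all but a fraction $O(j^2A/n)$ of the tuples, the $b_i$ have pairwise distances greater than $2A$ modulo $n/2$. The contours then lie in disjoint, nonadjacent blocks of layers.

In a configuration, the spin on the lower side of $\gamma_f$ must be $-\varepsilon(u,f(u))$. This value does not depend on $u$, and it changes sign when $f$ is shifted by 1. Separated contours form a skeleton exactly when these spins alternate in the cyclic order. Given the $b_i$ and the functions $f_i-f_i(o)$, this happens for exactly 2 of the $2^j$ choices of $(s_i)$. ∎

## 6. Proof of Theorem 1

Let $M=M(d)$ be a large constant. If $n<M^A$, then $R_*\le4M^2$, and $R\le CM^2$ by (11). The theorem then holds for large $C_d$, its second assertion being vacuous.

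So assume $n\ge M^A$. Then $n\ge4A+2$, the ratio $A/n$ is as small as we wish, and $R_*\ge M^2/2$. The constants below do not depend on $M$. We will use the identity
$$nh\,r^{A/2}=\pi(R_*r)^{A/2}.$$

### A first estimate

Every nonconstant skeleton has $\nu\ge2A$. Otherwise Lemma 7(2) would put a disagreement edge in every column, and hence at least two, which is a contradiction. So $F=1+O(z^A)$, and (2) and Lemma 11 give
$$[z^A]\log F=\tfrac12\,\#\{\tau:\|\tau\|=A\}\ge\tfrac12N_2\ge(nh)^2/16.$$

Take $r=\min(r_1,1/R)$. By (9) and (13), $nh\,r^{A/2}\le32e^{CAr}$. Hence
$$\log(R_*r)\le C/A+Cr.$$
For large $M$ this rules out $r=r_1$, so $r=1/R$. Now (8) gives $S(r)>1/2$, and (13) yields
$$\log(R_*r)\ge-C/A-Cr.$$
Thus $|\log(R_*/R)|\le C/A+C/R$. In particular $R\asymp R_*$, and
$$|R-R_*|\le C(1+R_*/A).\tag{15}$$

### Locating the outermost zeros

Suppose $R_*\ge A$, and let $r=|z|\le2^{2/A}/R_*$. Then $r\le r_1$, $Ar\le2$, and $s:=nh\,r^{A/2}\le2\pi$.

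We compare (2) with $F_0=1+\frac12\sum_{j\ge2}N_jz^{jA/2}$. For a large contour put $u_\gamma=r^{\nu(\gamma)/2}e^{C_0r\nu(\gamma)}$. Put $u^0_\gamma=r^{A/2}$ if $\gamma$ is minimal, and $u^0_\gamma=0$ otherwise. Then $0\le u^0_\gamma\le u_\gamma$, $\sum u_\gamma=S(r)$ and $\sum u^0_\gamma=s$.

Since $|e^\theta-1|\le e^{|\theta|}-1$, a skeleton contributes at most $\prod u_\gamma-\prod u^0_\gamma$ to $|F-F_0|$, with products over its contours. Extending the sum to all tuples of large contours and using (13), we get
$$|F-F_0|\le\sum_{j\ge1}\frac{S(r)^j-s^j}{j!}=e^{S(r)}-e^s\le CAr.$$

Let $\chi(\xi)=\cosh(\frac\pi2\sqrt\xi)$, an entire function of $\xi$. Lemma 11 gives
$$\big|F_0(z)-\chi((R_*z)^A)\big|\le\frac{CA}n\sum_j\frac{j^2s^j}{j!}=O(A/n).$$
Also $R_*\le4n$. In the variable $\zeta=R_*z$ we therefore have
$$\big|F(\zeta/R_*)-\chi(\zeta^A)\big|\le C_1A/R_*\qquad(|\zeta|^A\le4).\tag{16}$$

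The only zero of $\chi$ in $|\xi|\le4$ is a simple zero at $-1$. So $|\chi(\xi)|\ge c_1|\xi+1|$ on this disk. Fix $C_2>\max(1,C_1/c_1)$ and put $\delta=C_2A/R_*$.

If $R_*<2C_2A$, then (15) already proves the theorem, provided $C_d$ is large enough.

Otherwise $\delta\le1/2$. By (16), $F(\zeta/R_*)$ has no zero with $|\zeta|^A\le4$ and $|\zeta^A+1|\ge\delta$. The set $\{|\zeta^A+1|<\delta\}$ has $A$ components, one around each solution $\omega$ of $\omega^A=-1$. By (16) and Rouché's theorem, each component contains exactly one zero, counted with multiplicity.

On the component around $\omega$ we have $|\zeta-\omega|=O(\delta/A)=O(1/R_*)$. The corresponding zero of $Z_H$ is therefore
$$\lambda=R_*/\zeta=R_*\bar\omega+O(1).$$
These $A$ zeros have $|\zeta|^A<3/2$, while all other zeros have $|\zeta|^A>4$. So they are the $A$ zeros of $Z_H$ of largest modulus, they are simple, and $R=R_*+O(1)$. ∎
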